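\documentclass[reqno]{amsart}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathbf g}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\dv}{\operatorname{div}_m}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title[A short proof of the $(BV,L^p)$-decomposition]{A short proof of the
$(BV,L^p)$-decomposition, $p=1,2$, in Metric Random Walk Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the results of Maz\'on, Solera and
Toledo on the existence and the Euler-Lagrange characterization of
$(BV,L^p)$-decompositions, $p=1,2$, in metric random walk spaces. For $p=1$,
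the pointwise lower limit of a rapidly minimizing sequence is already a
minimizer, so neither compactness nor level sets are needed. One application of
the Hahn-Banach theorem gives both Euler-Lagrange equations, as well as
existence and uniqueness for $p=2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Preliminaries}

In a metric random walk space $[X,d,m]$, each point $x$ carries a probability
measure $m_x$, the law of a jump from $x$. Weighted graphs and nonlocal models
with an integrable kernel are the basic examples. Given a reversible measure
$\nu$, the mean size of the increment of a function along a jump defines a
total variation $TV_m$.

Rudin, Osher and Fatemi \cite{ROF} restored a noisy image $f$ by balancing
total variation against the $L^2$-distance to $f$. The variant with the
$L^1$-distance is due to Alliney \cite{Alliney}, and its geometry was developed
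in \cite{CE,YGO,DAG}. Maz\'on, Solera and Toledo \cite{MST} carried both models
over to metric random walk spaces, where they become
\begin{equation}\label{model}
\min_{u\in L^p(X,\nu)}\Big\{TV_m(u)+\frac{\lambda}{p}\int_X|u-f|^p\,d\nu\Big\},
\qquad p=1,2,\quad \lambda>0 .
\end{equation}
A minimizer $u$ gives the $(BV,L^p)$-decomposition $f=u+(f-u)$. The central
result of \cite{MST} is that \emph{for every $f\in L^p(X,\nu)$ problem
\eqref{model} has a solution, unique if $p=2$, and the solutions are
characterized by an Euler-Lagrange equation for the $1$-Laplacian}. It is
stated there as Theorem~2.1 for $p=2$ and as Theorems~3.5 and~3.11 for $p=1$
(we use the numbering of the arXiv version).

The delicate point is existence for $p=1$. The space $L^1$ is not reflexive
and, since $TV_m(u)\le\|u\|_1$, a bound on $TV_m$ adds no compactness. This is
in contrast with the non-integrable kernels of \cite{BS}. The proof in
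\cite{MST}, the only one known to us, goes through level sets. It solves the
problem for characteristic functions by the direct method, extracts minimizing
sets with the coarea formula, and assembles the sets belonging to the different
levels of $f$ into one function by an argument for which it refers to
\cite{YGO}. The Euler-Lagrange equations are obtained there from a sum rule for
subdifferentials and the description of $\partial TV_m$ proved in \cite{MST1}.

Our aim is to replace all this by two short arguments. The first
(Theorem~\ref{exist}) proves existence for $p=1$ from an inequality between
four real numbers and the monotone convergence theorem. The second
(Lemma~\ref{dual}) produces the field in the Euler-Lagrange equation as a
subgradient of a Lipschitz convex function on $L^1$. It settles the case $p=2$
completely (Theorem~\ref{rof}) and gives the equation for $p=1$
(Theorem~\ref{EL}), now for all $f\in L^1$ rather than $f\in L^2$. The
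equivalence with the geometric problem follows in a few lines. The last
section, on which nothing else depends, recovers the results on gradient flows.
The thresholding results of \cite{MST} are not revisited.

Both arguments adapt known ideas. Passing to the lower limit of almost
minimizing \emph{sets} is a classical way to prove the Hahn decomposition
theorem. It also shows that a bounded continuous submodular set function
attains its minimum; see \cite[Lemma~6.5]{BIS}, the closest statement we know.
What we add is that the device applies directly to unbounded \emph{functions}
in \eqref{model}, which makes the passage through level sets unnecessary. The
inequality \eqref{four} behind it is well known; see \cite{CG} for a recent use
on finite graphs. Lemma~\ref{dual} is the perturbation argument of
Fenchel-Rockafellar duality \cite[Chapter~III]{ET}. Duality was applied to the
ROF-model by Chambolle \cite{Ch}; see also \cite[Chapter~4]{G}.

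\subsection{Metric Random Walk Spaces}
Let $(X,d)$ be a Polish space and $m=(m_x)_{x\in X}$ a measurable family of
Borel probability measures on $X$. As in \cite{MST}, $\nu$ is a finite measure
on $X$ which is \emph{reversible}. This means that the measure
\[
d\mu(x,y):=\tfrac12\,dm_x(y)\,d\nu(x)
\]
is invariant under $(x,y)\mapsto(y,x)$. In particular, both marginals of $\mu$
equal $\nu/2$. We will not need the ergodicity assumed in \cite{MST}. We write
$L^p:=L^p(X,\nu)$, and pointwise relations are understood $\nu$-a.e.\ on $X$
and $\mu$-a.e.\ on $X\times X$.

\subsection{$m$-Total Variation and $m$-Perimeter}
For $u\in L^1$ and a measurable set $A\subset X$, let
\[
\nabla u(x,y):=u(y)-u(x),\qquad
TV_m(u):=\int_{X\times X}|\nabla u|\,d\mu,\qquad
P_m(A):=TV_m(\chi_A).
\]
Since $TV_m(u)\le\|u\|_1$, the seminorm $TV_m$ is continuous on $L^1$ and on
$L^2$.

\subsection{The $1$-Laplacian}
The divergence of $\g\in L^\infty(\mu)$ is the bounded function
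\[
\dv\g(x):=\frac12\int_X\big(\g(x,y)-\g(y,x)\big)\,dm_x(y).
\]
The symmetry of $\mu$ gives Green's formula
\begin{equation}\label{green}
\int_X w\,\dv\g\,d\nu=-\int_{X\times X}\g\,\nabla w\,d\mu,\qquad w\in L^1 .
\end{equation}
Let $\A$ be the set of antisymmetric $\g\in L^\infty(\mu)$ with
$\|\g\|_\infty\le1$. Let $\sign$ be the subdifferential of $|\cdot|$, so that
$\sign(0)=[-1,1]$. For $\g\in\A$ and $w\in L^1$,
\begin{equation}\label{gap}
TV_m(w)+\int_X w\,\dv\g\,d\nu
=\int_{X\times X}\big(|\nabla w|-\g\,\nabla w\big)\,d\mu\ \ge\ 0,
\end{equation}
with equality if, and only if, $\g\in\sign(\nabla w)$.

We will use the following form of the Hahn-Banach theorem: \emph{a continuous
convex real function on a normed space has a subgradient at every point}
\cite[Chapter~I, Proposition~5.2]{ET}.

\begin{lemma}\label{dual}
Let $p\in\{1,2\}$, let $\Phi:L^p\to\R$ be convex, and set
\[
e:=\inf_{L^p}\,(TV_m+\Phi),\qquad
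\Phi_\g(w):=\Phi(w)-\int_X w\,\dv\g\,d\nu .
\]
\begin{itemize}
\item[(i)] If $e>-\infty$, there is $\g\in\A$ such that $\Phi_\g\ge e$ on $L^p$.
\item[(ii)] A function $u\in L^p$ minimizes $TV_m+\Phi$ if, and only if, there
is $\g\in\A$ such that $\g\in\sign(\nabla u)$ and $u$ minimizes $\Phi_\g$.
\end{itemize}
\end{lemma}

\begin{proof}
(i): For $F\in L^1(\mu)$ let
\[
V(F):=\inf_{w\in L^p}\big\{\|\nabla w-F\|_{L^1(\mu)}+\Phi(w)\big\}.
\]
The expression in braces is jointly convex in $(w,F)$ and $1$-Lipschitz in $F$,
and $V(0)=e$. Hence $V$ is finite, convex and $1$-Lipschitz. Let
$-\g\in L^\infty(\mu)=L^1(\mu)^*$ be a subgradient of $V$ at $0$; then
$\|\g\|_\infty\le1$. Taking $F=\nabla w$ and using \eqref{green},
\[
\Phi(w)\ge V(\nabla w)\ge e-\int_{X\times X}\g\,\nabla w\,d\mu
=e+\int_X w\,\dv\g\,d\nu .
\]
Finally, replace $\g$ by its antisymmetric part, which lies in $\A$ and has the
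same divergence.

(ii): For every $\g\in\A$, the functional $TV_m+\Phi$ is the sum of the
nonnegative functional \eqref{gap} and $\Phi_\g$. If $u$ is a minimizer, take
$\g$ from (i). The two summands are at least $0$ and $e$, and at $u$ they add
up to $e$. So at $u$ the first vanishes, that is, $\g\in\sign(\nabla u)$, and
the second attains its minimum. Conversely, under the stated conditions $u$
minimizes both summands.
\end{proof}

The $1$-Laplacian is the multivalued operator $\Delta_1^m:=-\partial TV_m$ in
$L^2$. Thus $h\in\Delta_1^m u$ means that $u$ minimizes $TV_m+\Phi$ with
$\Phi(w)=\int_X hw\,d\nu$. A linear functional has a minimizer only when it
vanishes, so Lemma~\ref{dual}(ii) gives the description found in \cite{MST1}:
\begin{equation}\label{lap}
\Delta_1^m u=\{\dv\g\ :\ \g\in\A,\ \g\in\sign(\nabla u)\},\qquad u\in L^2 .
\end{equation}

\section{The ROF-Model in MRW Spaces}

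\begin{theorem}\label{rof}
Let $f\in L^2$ and $\lambda>0$. Problem \eqref{model} with $p=2$ has exactly
one solution $u_\lambda$. It is the only $u\in L^2$ with
$\lambda(u-f)\in\Delta_1^m u$, that is, the only one for which some $\g\in\A$
satisfies
\[
\lambda(u-f)=\dv\g,\qquad \g\in\sign(\nabla u).
\]
\end{theorem}

\begin{proof}
Let $\Phi(w)=\frac\lambda2\|w-f\|_2^2$. For any $\g\in\A$, completing the
square gives
\begin{equation}\label{square}
\Phi_\g(w)=\Phi_\g(u_\g)+\frac\lambda2\|w-u_\g\|_2^2,
\qquad u_\g:=f+\lambda^{-1}\dv\g .
\end{equation}
Take $\g$ from Lemma~\ref{dual}(i). By \eqref{gap} and \eqref{square},
\[
TV_m(w)+\Phi(w)\ge\Phi_\g(w)\ge e+\frac\lambda2\|w-u_\g\|_2^2
\qquad\text{for all }w\in L^2 .
\]
So every minimizing sequence converges in $L^2$ to $u_\g$. As the energy is
continuous, $u_\g$ is a minimizer, and it is the only one. The characterization
is Lemma~\ref{dual}(ii) together with \eqref{lap}, because by \eqref{square} a
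function $u$ minimizes $\Phi_\g$ exactly when $\lambda(u-f)=\dv\g$.
\end{proof}

\section{The ROF-Model with $L^1$-fidelity term}

Fix $f\in L^1$ and $\lambda>0$. We write
\[
\E(u,f):=TV_m(u)+\lambda\|u-f\|_1,\qquad e:=\inf_{u\in L^1}\E(u,f),
\]
and denote by $M(f,\lambda)$ the set of minimizers of $\E(\cdot,f)$ in $L^1$.

\begin{theorem}\label{exist}
The set $M(f,\lambda)$ is not empty. More precisely, if $u_n\in L^1$ and
$\E(u_n,f)\le e+2^{-n}$ for all $n$, then the pointwise limits $\liminf_n u_n$
and $\limsup_n u_n$ belong to $M(f,\lambda)$.
\end{theorem}

\begin{proof}
For real numbers $a,b,a',b'$ we have
\begin{equation}\label{four}
|a\wedge b-a'\wedge b'|+|a\vee b-a'\vee b'|\le|a-a'|+|b-b'| .
\end{equation}
Indeed, by symmetry let $a\ge b$. If $a'\ge b'$, the two sides are equal.
Otherwise $b-a'$ and $a-b'$ lie in the interval $[b-b',a-a']$ and have the same
sum as its endpoints, and \eqref{four} follows from the convexity of $|\cdot|$.

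Applying \eqref{four} to the values of $u,v\in L^1$ at $x$ and $y$, and using
$|u\wedge v-f|+|u\vee v-f|=|u-f|+|v-f|$, we get
\[
\E(u\wedge v,f)+\E(u\vee v,f)\le\E(u,f)+\E(v,f).
\]
The excess $\delta(u):=\E(u,f)-e$ is nonnegative, so
$\delta(u\wedge v)\le\delta(u)+\delta(v)$. Therefore
\[
\delta(u_n\wedge\dots\wedge u_k)\le 2^{-n}+\dots+2^{-k}\le2^{1-n}
\qquad\text{for }k\ge n .
\]

Now, a monotone sequence along which $\delta$ is bounded is bounded in $L^1$.
By the monotone convergence theorem it converges in $L^1$ to its pointwise
limit, and $\delta$ is continuous on $L^1$. We use this twice. Letting
$k\to\infty$ shows that $w_n:=\inf_{k\ge n}u_k$ is in $L^1$ and
$\delta(w_n)\le2^{1-n}$. Letting $n\to\infty$ then shows that the increasing
limit $\lim_n w_n=\liminf_n u_n$ is in $L^1$ and has excess $0$. For the upper
limit, interchange $\wedge$ and $\vee$.
\end{proof}

\begin{theorem}\label{EL}
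A function $u\in L^1$ belongs to $M(f,\lambda)$ if, and only if, there are
$\g\in\A$ and $\xi\in L^\infty$ such that
\begin{equation}\label{el1}
\lambda\xi=\dv\g,\qquad \g\in\sign(\nabla u),\qquad \xi\in\sign(u-f).
\end{equation}
\end{theorem}

\begin{proof}
Let $\Phi(w)=\lambda\|w-f\|_1$ and, given $\g\in\A$, let
$\xi=\lambda^{-1}\dv\g$. By Lemma~\ref{dual}(ii), it suffices to check that $u$
minimizes $\Phi_\g(w)=\lambda\int_X(|w-f|-\xi w)\,d\nu$ exactly when
$\xi\in\sign(u-f)$, that is, when a.e.
\[
|u-f+s|-|u-f|-s\xi\ge0\qquad\text{for all }s\in\R .
\]
If this holds, put $s=w(x)-u(x)$ and integrate. Conversely, if $u$ minimizes
$\Phi_\g$, comparison with $u+s\chi_A$ for all measurable $A$ gives the
inequality a.e.\ for each rational $s$, and hence a.e.\ for all $s$ at once.
\end{proof}

If $T:\R\to\R$ is nondecreasing, then $\sign(a-b)\subset\sign(T(a)-T(b))$. So
\eqref{el1} remains true, with the same $\g$ and $\xi$, when $u$ and $f$ are
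replaced by $T(u)$ and $T(f)$. As in \cite{MST}, this yields contrast
invariance.

\begin{corollary}\label{contrast}
If $u\in M(f,\lambda)$, $T$ is nondecreasing and $T(u),T(f)\in L^1$, then
$T(u)\in M(T(f),\lambda)$.
\end{corollary}

\subsection{The Geometric Problem}
Let $E_t(u):=\{u>t\}$ and, for measurable sets $A,F\subset X$, let
\[
\E^G(A,F):=P_m(A)+\lambda\,\nu(A\triangle F)=\E(\chi_A,\chi_F).
\]
The next result contains \cite[Theorem~3.12]{MST}. Its local counterpart is in
\cite{DAG}.

\begin{theorem}\label{geom}
For $u\in L^1$ the following are equivalent:
\begin{itemize}
\item[(i)] $u\in M(f,\lambda)$;
\item[(ii)] $E_t(u)$ minimizes $\E^G(\cdot,E_t(f))$ for every $t\in\R$;
\item[(iii)] $E_t(u)$ minimizes $\E^G(\cdot,E_t(f))$ for almost every $t\in\R$.
\end{itemize}
\end{theorem}

\begin{proof}
Corollary~\ref{contrast} with $T=\chi_{(t,\infty)}$ shows that (i) implies
(ii), and (ii) contains (iii). From
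$|a-b|=\int_\R|\chi_{(t,\infty)}(a)-\chi_{(t,\infty)}(b)|\,dt$ and Tonelli's
theorem,
\[
\E(w,f)=\int_\R\E^G(E_t(w),E_t(f))\,dt\qquad\text{for all }w\in L^1 .
\]
Hence (iii) implies (i).
\end{proof}

Taking $f=\chi_F$ and $0<t<1$, we see that $\E^G(\cdot,F)$ has a minimizer and,
by Corollary~\ref{contrast}, the same minimum as $\E(\cdot,\chi_F)$. This is
\cite[Theorem~3.9]{MST}. We also recover the Euler-Lagrange equation in the
operator form of \cite[Theorem~3.5]{MST}.

\begin{corollary}
If $f\in L^2$, then $M(f,\lambda)\subset L^2$, and $u\in M(f,\lambda)$ if, and
only if, $\lambda\xi\in\Delta_1^m u$ for some $\xi\in\sign(u-f)$.
\end{corollary}

\begin{proof}
Let $u\in M(f,\lambda)$. Comparing $E_t(u)$ with the empty set gives
$\nu(E_t(u)\triangle E_t(f))\le\nu(E_t(f))$, so
$\nu(\{u>t\})\le2\nu(\{f>t\})$. The same holds for $-u$ and $-f$. Integrating
against $2t\,dt$ on $(0,\infty)$ yields $\|u\|_2^2\le2\|f\|_2^2$. Now combine
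Theorem~\ref{EL} with \eqref{lap}.
\end{proof}

\section{The Gradient Descent Method}

Let $p\in\{1,2\}$ and $f\in L^p$. Let $\E_p$ be the energy in \eqref{model},
regarded as a continuous convex function on $L^2$. Put $\beta_1:=\sign$ and
$\beta_2(r):=\{r\}$. Apply Lemma~\ref{dual}(ii) on $L^2$ to
$\Phi(w)=\frac\lambda p\|w-f\|_p^p+\int_X hw\,d\nu$, and identify the
minimizers of $\Phi_\g$ as in Theorems~\ref{rof} and~\ref{EL}. We find that
$-h\in\partial\E_p(u)$ if, and only if, $h=\dv\g-\lambda\xi$ with $\g\in\A$,
$\g\in\sign(\nabla u)$ and $\xi\in\beta_p(u-f)$. So the gradient flow of $\E_p$
is
\begin{equation}\label{flow}
v'\in\Delta_1^m v-\lambda\beta_p(v-f),\qquad v(0)=v_0\in L^2 .
\end{equation}
Like \cite{MST}, we take its solvability from \cite[Th\'eor\`emes~3.1
and~3.2]{Brezis}: \emph{the gradient flow of a continuous convex real function
on a Hilbert space has a unique strong solution for every initial datum; this
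solution is Lipschitz in time, and the function is nonincreasing along it.}
The next theorem covers the remaining assertions of \cite[Theorems~2.10, 2.11,
3.38 and~3.39]{MST}. Its last sentence is an additional consequence of
Theorem~\ref{exist}.

\begin{theorem}
Let $v$ be the solution of \eqref{flow}.
\begin{itemize}
\item[(i)] If $\hat v$ is the solution with data $\hat f\in L^p$, $\hat f\ge f$,
and $\hat v_0\in L^2$, then
$\|(v(t)-\hat v(t))^+\|_q\le\|(v_0-\hat v_0)^+\|_q$ for $1\le q\le\infty$. If
$\hat f=f$, also $\|v(t)-\hat v(t)\|_q\le\|v_0-\hat v_0\|_q$.
\item[(ii)] If $p=2$, then
$\|v(t)-u_\lambda\|_2\le \exp(-\lambda t)\,\|v_0-u_\lambda\|_2$.
\item[(iii)] Let $p=1$. If $v(t_n)\to u$ in $L^2$ for some $t_n\to\infty$, then
$u\in M(f,\lambda)$ and $v(t)\to u$ in $L^2$. Without this assumption, if
$M(f,\lambda)=\{u\}$, then $v(t)\to u$ in $L^1$.
\end{itemize}
\end{theorem}

\begin{proof}
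Let $w=v-\hat v$, and let $j:\R\to\R$ be convex with Lipschitz derivative. By
\eqref{green}, for a.e.\ $t$,
\[
\frac{d}{dt}\int_X j(w)\,d\nu
=-\int_{X\times X}(\g-\hat\g)\,\nabla\big(j'(w)\big)\,d\mu
-\lambda\int_X(\xi-\hat\xi)\,j'(w)\,d\nu .
\]
The first integrand on the right is nonnegative, because $\sign$ and $j'$ are
monotone. If $j$ vanishes on $(-\infty,0]$, so is the second, because $w>0$
implies $v-f>\hat v-\hat f$. Let $j$ increase to $(r^+)^q$ through its Moreau
envelopes. This gives the first estimate in (i) for $q<\infty$, and
$q\to\infty$ gives the remaining case. For the second estimate, combine the
first with the one in which $v$ and $\hat v$ are interchanged.

For (ii), take the stationary solution $\hat v=u_\lambda$ and $j(r)=r^2/2$.
Then $\frac{d}{dt}\|w\|_2^2\le-2\lambda\|w\|_2^2$.

For (iii), let $z\in L^2$. Integrating
$\frac12\frac{d}{dt}\|v-z\|_2^2\le\E_1(z)-\E_1(v)$ gives
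$\E_1(v(t))\le\E_1(z)+\|v_0-z\|_2^2/(2t)$. Since $L^2$ is dense in $L^1$, it
follows that $\E_1(v(t))\to e$. Thus a limit point $u$ is a minimizer, hence a
stationary solution. By (i), $\|v(t)-u\|_2$ is nonincreasing, so it tends to
$0$. Suppose finally that $M(f,\lambda)=\{u\}$. Any sequence of times tending
to infinity has a subsequence $(t_n)$ for which $u_n:=v(t_n)$ satisfies the
hypothesis of Theorem~\ref{exist}. By the proof of that theorem, both
$\inf_{k\ge n}u_k$ and $\sup_{k\ge n}u_k$ converge to $u$ in $L^1$, and $u_n$
lies between them.
\end{proof}

\end{document}
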